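# Compact Kähler manifolds with quasi-constant holomorphic curvature: the general case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the compact complex manifolds of complex dimension $n\ge 3$ which carry a Kähler metric of quasi-constant holomorphic sectional curvature. Nothing is assumed about the fundamental group, the curvature functions or analyticity.

*MS Classification:* 53C55, 53C25. *Key words:* Kähler manifold, quasi-constant holomorphic sectional curvature, Calabi metric, holomorphic projective structure.

## 0. Introduction

Our goal is a classification of compact Kähler manifolds with quasi-constant holomorphic curvature which is free of auxiliary hypotheses. Let $(M,g,J)$ be a connected Kähler manifold of complex dimension $n\ge3$. We call it *pointwise QCH* if every tangent space contains a complex line $\mathcal D$ such that the holomorphic curvature of a unit vector $\xi$ depends only on the length of its projection $\xi_{\mathcal D}$. Then
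$$R(\xi,J\xi,J\xi,\xi)=a+b|\xi_{\mathcal D}|^2+c|\xi_{\mathcal D}|^4,$$
which is also written $R=a\Pi+b\Phi+c\Psi$. If the lines can be chosen to form a smooth distribution, then $M$ is *QCH* in the sense of Ganchev and Mihova [G-M], who developed the local theory.

The closest earlier result is due to Jelonek [J-1]. Let $\kappa$ be the length of the trace of the second fundamental form of $\mathcal D^\perp$. He proved that a compact QCH manifold is a $\mathbb{CP}^1$-bundle over $\mathbb{CP}^{n-1}$ provided that it is simply connected, that $\kappa\not\equiv0$, and that $B=\{\kappa\neq0,\ b=0\}$ has empty interior. Pointwise QCH metrics on $\mathbb{CP}^n$ appear in [J-2]. The later papers [C-N], [J-3], [N-O] concern homothetic foliations, and in general $\mathcal D$ is not such a foliation. Funar [F] studied the Riemannian analogue of the problem under genericity or positivity assumptions. The pointwise definition and the idea of capping off level hypersurfaces have counterparts in his work.

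We remove all three hypotheses of [J-1], as well as the global existence of $\mathcal D$. Theorem 7.1 says that a compact complex manifold carries a pointwise QCH metric if and only if it is the blow-up of a finite set in one of the following spaces:

- a flat orbifold, or a local product of a real surface and a complex space form;
- a weighted projective space $\mathbb P(1,\dots,1,m)$;
- a $\mathbb{CP}^1$-bundle $\mathbb P(\mathcal O\oplus L)$ over a flat or complex hyperbolic manifold;
- a complex hyperbolic orbifold, possibly with cone singularities or cusps along a smooth divisor.

The precise conditions are in Section 7. Theorem 7.2 decides when $\mathcal D$ can be taken smooth. For example, the blow-up of $\mathbb{CP}^n$ at $r$ distinct points has a QCH metric exactly when $r=1+t+\dots+t^n$ for an integer $t$. Thus the conclusion of [J-1] fails without the hypothesis on $B$. For analytic metrics we obtain a classification up to isometry (Theorem 7.4).

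The set where the holomorphic curvature is constant can be very irregular. To cross it, we show that the metric determines a holomorphic projective structure which extends over that set. We do not enumerate the complex hyperbolic spaces above, which include all compact ball quotients. We also do not treat $n=2$, where the local theory is different [J-4].

## 1. The curvature tensor

All our orbifolds have finitely many singular points, each of the form $\mathbb C^n/\mu_m$, where the $m$-th roots of unity act as scalars. Charts are uniformizing charts, and Hodge theory holds as on manifolds [Ba]. In Sections 1–6, $(X,g,J)$ is a compact connected pointwise QCH orbifold of dimension $n\geq3$ which is flat near its singular points. We write $\omega$ for the Kähler form, $dd^c=2i\partial\bar\partial$, and $\langle\xi,\eta\rangle=g(\xi,\eta)+ig(\xi,J\eta)$. Complex numbers act on vectors through $J$.

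Let $Z$ be the closed set of points where $R=a\Pi$, and let $W=X\setminus Z$. The group $U(1)\times U(n-1)$ is a maximal closed subgroup of $U(n)$, so it is the whole stabilizer of $R$ at points of $W$. Hence $\mathcal D$, $\mathcal E=\mathcal D^\perp$, $a,b,c$ are uniquely determined and smooth on $W$. We put $b=c=0$ on $Z$.

A map defined on the cone over a compact submanifold of a sphere is Lipschitz if it is homogeneous of degree one and smooth off the vertex. Applied to $R$ modulo $\Pi$, this shows that $a,b,c$ are Lipschitz on $X$.

We use the following form of the second Bianchi identity [G-M, Theorem 3.5]. On $W$ there is a section $V$ of $\mathcal D$ such that, for sections $Y$ of $\mathcal E$ and $T,T'$ of $\mathcal D$ with $|T|=1$,
$$\begin{gathered}(\nabla_YT)_{\mathcal E}=\langle T,V\rangle Y,\qquad da=bV^\flat,\qquad db=2(b+4c)V^\flat,\\ b\,(\nabla_TT')_{\mathcal E}=0,\qquad dc(Y)=c\,g(\nabla_TT+\nabla_{JT}JT,Y).\end{gathered}\tag{1.1}$$
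We put $v=|V|=\kappa/(2n-2)$. A plane spanned by $T$ and $Y$ has curvature $K=a/4+b/8$.

**Lemma 1.1.** *Let $W_0$ be the interior of $W\cap\{b=0\}$. Then $a=0$ and $\mathcal D$ is parallel on $W_0$.*

*Proof.* We use the splitting tensor and recurrence, as in the theory of conullity two ([F-Z], [G-G]). By (1.1), on $W_0$ we have $V=0$, the function $a$ is locally constant, and $\mathcal E$ is a totally geodesic foliation. The Ricci form is $\frac{n+1}2a\,\omega+c\,\omega_{\mathcal D}$. So $c\,\omega_{\mathcal D}$ is closed, and is therefore invariant under the holonomy of $\mathcal E$.

For a unit vector $Y\in\mathcal E$ put $C_YT=-(\nabla_TY)_{\mathcal D}$. Along the geodesic $\gamma$ with $\dot\gamma(0)=Y$, the linear holonomy $\mathcal J(t)$ satisfies $\mathcal J''=-\frac a4\mathcal J$, $\mathcal J(0)=I$, $\mathcal J'(0)=-C_Y$ in a parallel frame. Moreover
$$c(\gamma(t))\det\mathcal J(t)=c(\gamma(0)).$$
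Thus $\gamma$ cannot reach $Z$. It cannot reach $W\setminus W_0$ either, since local flows of sections of $\mathcal E$ preserve $b$. So $\gamma$ stays in $W_0$, and $\det\mathcal J$ never vanishes.

Identify $\mathcal D$ with $\mathbb C$ and write $C_Yz=\lambda(Y)z+\mu(Y)\bar z$. Since $C_{JY}=JC_Y$, the forms $\lambda,\mu$ are complex linear. As $n\geq3$, there is a unit vector $Y_0$ for which $C_{Y_0}$ is a real scalar. For this vector $\det\mathcal J=j^2$ with $j''=-\frac a4j$. Hence $a\le0$.

The geodesic flow on the unit sphere bundle of $\mathcal E|_{W_0}$ preserves a finite measure, the product of $|c|\omega_{\mathcal D}$ and the leafwise Liouville measure. The function $\det\mathcal J$ is a polynomial or a combination of $1$ and $e^{\pm\sqrt{-a}\,t}$. Poincaré recurrence in both time directions gives $\det\mathcal J\equiv1$ for almost every $Y$, and hence for every $Y$. Taking $Y=Y_0$ gives $a=0$. Now $\det(I-tC_Y)\equiv1$ for all $Y$, so $\lambda=\mu=0$. ◇

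**Lemma 1.2.** *On $W$ the distribution $\mathcal D$ is totally geodesic, $a,b,c$ are constant along $\mathcal E$, $dV^\flat=0$, and*
$$\nabla_YV=v^2Y\quad(Y\in\mathcal E),\qquad \nabla_TV=-KT-\langle V,T\rangle V\quad(T\in\mathcal D).\tag{1.2}$$
*Moreover, one of the following holds.*

*(i) $W=X$, $\mathcal D$ is parallel and $a$ is a nonzero constant.*

*(ii) $W_0$ and $W_1=W\setminus W_0$ are unions of components of $W$. The zero set $F$ of $V$ in $W_1$ consists of finitely many compact complex hypersurfaces tangent to $\mathcal E$. On each of them $K$ is a nonzero constant and the normal bundle has curvature $2K\omega$.*

*Proof.* By (1.1) and Lemma 1.1, $\mathcal D$ is totally geodesic on a dense subset of $W$, hence on $W$. So $dc|_{\mathcal E}=0$ and $d\omega_{\mathcal E}=2V^\flat\wedge\omega_{\mathcal E}$. It follows that $dV^\flat\wedge\omega_{\mathcal E}=0$, and since $n\ge3$ this gives $dV^\flat(T,\cdot)=0$. Also
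$$[Y,Y']_{\mathcal D}=-2g(JY,Y')JV,\tag{1.3}$$
so $dV^\flat=0$. The symmetry of $\nabla V$ now gives the first formula in (1.2). For the second, put $B_TY=\langle T,V\rangle Y$ and use
$$(\nabla_{T'}B)_TY+B_TB_{T'}Y=R(T',Y)T=-K\langle T,T'\rangle Y.$$

Locally choose $x>0$ with $dx=2xV^\flat$. Then
$$\nabla dx=2x\big(v^2g_{\mathcal E}+(v^2-K)g_{\mathcal D}\big),\tag{1.4}$$
so $J\nabla x$ is a holomorphic Killing field. If $V$ and $K$ vanish at the same point, then $V=0$ on that component of $W$, and $b=-2a$ is constant there. For $a=0$ the component lies in $W_0$. For $a\ne0$ it is closed in $X$, which is case (i).

Otherwise (1.4) shows that the zeros of $V$ form totally geodesic hypersurfaces tangent to $\mathcal E$, with normal curvature $2K\omega\neq0$. Each is compact because $a,b,c$ are constant on it. They are disjoint and have nonzero self-intersection against $\omega^{n-2}$, so their classes are linearly independent. Hence they are finite in number. ◇

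Until Section 7 we assume (ii). A component of $F$ is called *positive* or *negative* according to the sign of $K$. Put $\mathcal R=W_1\setminus F$. The leaves of the foliation $V^\perp$ of $\mathcal R$ will be called *shells*.

By (1.1)–(1.3), the functions $a,b,c,v$ are constant on a shell, so its closure lies in $\mathcal R$. At every point of $\mathcal R$, either $da$ or $db$ is a nonzero multiple of $V^\flat$. Hence every shell is a compact hypersurface.

## 2. Calabi metrics

Let $h$ be a Kähler metric of constant holomorphic curvature $k$ in dimension $n-1$. Consider a complex $n$-manifold which is locally fibred over this base. Let $s$ be a function on it, without critical points on the fibres, such that $dd^cs=\omega_h$. Put $\theta=d^cs$. Every function $x(s)>0$ with $\dot x=\Theta(x)>0$ defines a *Calabi metric*
$$g=xh+\Theta\,(ds^2+\theta^2),\qquad\omega=d(x\theta).$$
This metric is QCH, with $\mathcal D$ tangent to the fibres [J-1, §8]. The field $\Xi=\partial_s=\nabla x$ is holomorphic, and
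$$V=\frac{\Xi}{2x},\qquad a=\frac kx-\frac{\Theta}{x^2},\qquad b=2x\frac{da}{dx}.\tag{2.1}$$

The function $x$ of (1.4) is a special Kähler–Ricci potential. It is single-valued near each shell and near each component of $F$. The normal forms for such potentials ([D-M-1], [D-M-2]) show that $g$ is a Calabi metric in both places.

- A shell $P$ is a compact Sasakian manifold. A collar of $P$ is a neighbourhood of $\{s=0\}$ in its complex cone $C(P)=P\times\mathbb R$.
- A tube around a component of $F$ is a disc bundle in the normal bundle, and $s$ is a multiple of $\log|\zeta|^2$, where $|\zeta|$ is the fibre norm. The multiple is positive exactly for the negative components.

Conversely, let $s=\tau\log|\zeta|^2$ with $\tau>0$ on a negative line bundle. A Calabi metric extends smoothly over the zero section if $x=x_0+|\zeta|^2$ near it, with $x_0>0$. It extends over the section at infinity if $x=x_\infty-|\zeta|^{-2}$ near that section. Either condition can be arranged by changing $x(s)$ in an arbitrarily thin tube. We call this *closing up*; compare the cusp closing of [H-S].

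**Lemma 2.1.** *The negative components of $F$ with $k>0$ can be contracted to points. The resulting orbifold has a pointwise QCH metric which is flat near these points and unchanged outside thin tubes. No new component of $F$ appears.*

*Proof.* Such a component is $\mathbb{CP}^{n-1}$ with normal bundle $\mathcal O(-m)$. Its punctured tube is a punctured ball in $\mathbb C^n/\mu_m$, with $e^{ks}=|z|^2$. Change $x(s)$ so that it equals a small multiple of $e^{ks}$ for $s\ll0$. ◇

From now on we assume that these contractions have been made. Thus $k\le0$ on all negative components of $F$.

We recall some facts on projective connections (see [K-O]). A *holomorphic projective connection* is given in holomorphic charts by holomorphic functions which transform like the trace-free part $\Gamma^\circ$ of Christoffel symbols. For $n\ge3$ it is *flat* if its Weyl tensor, which is holomorphic, vanishes. There are then *projective charts*, in which its symbols vanish, and their transition maps lie in $PGL_{n+1}(\mathbb C)$. A Kähler metric is *compatible* with a projective connection if its Levi-Civita connection induces it.

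In a projective chart centred at any point, a compatible metric of constant holomorphic curvature $\alpha$ has the form
$$\omega=\frac1\alpha\,dd^c\log w,\qquad w=|1+\ell(z)|^2+\frac\alpha4\,q(z).\tag{2.2}$$
Here $\ell$ is linear, $q$ is a positive Hermitian form, and for $\alpha=0$ one takes the limit. The coefficients of $\omega$ are polynomials in $z,\ell,q,\alpha$ and their conjugates, divided by $w^2$. The volume density is $(\det q)\,w^{-n-1}$. The data $q,\ell$ depend continuously on the metric and its connection at the origin.

Locally $C(P)$ has holomorphic coordinates $z=(z_1,z')$ in which
$$e^{ks}=|z_1|^2+|z'|^2,\qquad s=|z'|^2-\operatorname{Re}z_1,\qquad e^{ks}=|z_1|^2-|z'|^2,\tag{2.3}$$
for $k>0$, $k=0$, $k<0$ respectively. They are unique up to the affine action of $U(n)$, $\mathrm{Heis}\rtimes U(n-1)$, $U(1,n-1)$ respectively, so they define a flat projective connection. In these coordinates $\{s<0\}$ is a ball $\mathbb B\subset\mathbb{CP}^n$ with its *core* removed. The core is respectively the origin, the empty set, and the part of $\mathbb B$ in the hyperplane at infinity.

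By (2.1), a Calabi metric has constant holomorphic curvature $\alpha$ if and only if $\Theta=kx-\alpha x^2$. For $k\le0$ this forces $\alpha<0$. Integrating $\dot x=\Theta$ gives the potential $\alpha^{-1}\log(A+Be^{ks})$, $\alpha^{-1}\log(A+Bs)$ or $Be^{ks}$, with constants $A,B$. So all these metrics are compatible.

For a shell $P$, let $g_P$ be the one with $\alpha=a|_P$ and with the same value $x(0)$ as $g$. It is defined for all $s\le0$, and in the coordinates (2.3) it extends smoothly to $\mathbb B$. By (2.1), its profile $\Theta_P$ satisfies $\Theta_P=\Theta$ and $\Theta_P'-\Theta'=bx/2$ on $P$. Differentiating $g_{i\bar j}=2(xs_{i\bar j}+\Theta s_is_{\bar j})$ we find that, along $P$,
$$g_P=g,\qquad\nabla^{g_P}-\nabla=S,\qquad\text{where}\quad S(\xi,\eta)=\frac b{8v^4}\langle\xi,V\rangle\langle\eta,V\rangle V.\tag{2.4}$$
Consequently, on $\mathcal R$ the connection $\nabla+S$ induces the flat projective connection (2.3). Since $|x\theta|=1/(2v)$, we also have
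$$\operatorname{vol}(\{s<0\},g_P)\le\frac1{n!}\int_Px\theta\wedge\omega^{n-1}=\frac{\operatorname{vol}P}{2nv}.\tag{2.5}$$

**Lemma 2.2.** *Consider a punctured tube around a negative component $G$ of $F$.*

*(i) Every compatible metric of constant holomorphic curvature $\alpha$ on it is a Calabi metric for the same $s$, and $\alpha<0$.*

*(ii) Every projective vector field on it is a complex multiple of $\Xi$.*

*Proof.* Let $\mathsf G=SU(1,n-1)$ if $k<0$, and $\mathsf G=\mathrm{Heis}$ if $k=0$. The holonomy group of the coordinates (2.3) projects onto the lattice $\pi_1(G)$. By the theorems of Borel and Bieberbach, its real Zariski closure contains $\mathsf G$.

(i) The holonomy has Jacobians of modulus one, so it preserves the polynomial $w$ which gives the volume density. Hence $w$ is $\mathsf G$-invariant, that is, $w=A+Be^{ks}$ or $w=A+Bs$. For $\alpha\ne0$ the claim follows from (2.2). For $\alpha=0$ the polynomial $w$ has rank one, so $B=0$ and the metric has constant coefficients. This is impossible, because the linear parts of $\mathsf G$ preserve no positive form.

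(ii) The field is invariant under $\mathsf G$, and hence under its complexification. For $k<0$ it commutes with $SL_n(\mathbb C)$, so it is radial. For $k=0$ it commutes with all $\partial_j$ and with $z_j\partial_1$ for $j>1$, so it is a multiple of $\partial_1$. ◇

## 3. Cohomology classes of shells

On $H^{1,1}(X,\mathbb R)$ put $e\cdot e'=\int e\wedge e'\wedge\omega^{n-2}$. By the Hodge index theorem this form has signature $(1,h^{1,1}-1)$.

**Lemma 3.1.** *(i) Every shell $P$ separates $X$. We denote by $\Omega_P$ its inside, the side out of which $V$ points.*

*(ii) The sets $\Omega_P$ are nested or disjoint. They meet neither $W_0$ nor a positive component of $F$. There is at most one positive component.*

*(iii) There is a constant $C_0$ with $\operatorname{vol}P\le C_0\,v(P)$ for all shells.*

*(iv) If $v(P)$ is small enough, then one side $T_P$ of $P$ has volume at most $Cv(P)$. These small sides are nested or disjoint, and at most $h^{1,1}$ of them are pairwise disjoint.*

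*Proof.* (i) Let $\beta=\phi(s)ds$ be a Thom form of $P$. Then $\beta\wedge\omega=-d(\beta\wedge x\theta)$ is exact. The hard Lefschetz theorem gives $[\beta]=0$, so $P$ separates.

For the other parts, let $O$ be a region bounded by finitely many shells. Take the form $\omega$ on $O$, replace it by $d(\phi(s)x\theta)$ in the boundary collars, where $\phi$ goes from $1$ to $0$, and extend it by zero. Its class $e_O$ does not depend on $\phi$. If finitely many shells cut $X$ into pieces, then the classes of the pieces are pairwise orthogonal and add up to $[\omega]$. Hence $e_O\cdot e_O=e_O\cdot[\omega]$, and by the index theorem this number vanishes only if $e_O=0$. So at most $h^{1,1}$ of the pieces have a nonzero class.

Let $e_P$ and $f_P$ be the classes of the inside and the outside of $P$. Stokes' theorem gives
$$\frac{e_P\cdot[\omega]}{n!}=\operatorname{vol}\Omega_P-\frac{\operatorname{vol}P}{2nv},\qquad\frac{f_P\cdot f_P}{n!}=\operatorname{vol}(X\setminus\Omega_P)+\frac{\operatorname{vol}P}{2nv}>0.\tag{3.1}$$

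(ii) A class of positive square is not orthogonal to any nonzero class of nonnegative square. So two outsides are never disjoint, which means that the insides are nested or disjoint. A positive component of $F$ has positive square. Each component of $W_0$ supports a closed form $\phi(c)\omega_{\mathcal D}\geq0$ whose class is nonzero and has square zero. The remaining claims follow.

(iii) In any finite family of shells, each $e_P$ is a sum of classes of pieces. So $e_P$ takes at most $2^{h^{1,1}}$ values on the set of all shells. Now use (3.1).

(iv) The isoperimetric inequality on $X$ gives $\operatorname{vol}P\ge c_0\operatorname{vol}T_P$ for the smaller side $T_P$. With (iii) this proves the volume bound. Two small sides cannot cover $X$, so they are nested or disjoint. It remains to see that $T_P$ has a nonzero class. For an outside this follows from (3.1). For an inside, $e_P=0$ would give $\operatorname{vol}P=2nv\operatorname{vol}T_P$, and so $2nv\ge c_0$. ◇

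## 4. The holomorphic projective structure

Extend the tensor $S$ of (2.4) by zero from $\mathcal R$ to $X\setminus F$, and let $S^\circ$ be its trace-free part.

**Proposition 4.1.** *After a change on a null subset of $Z$, the tensor $S$ is locally Lipschitz on $X\setminus F$. The connection $\nabla+S$ induces a holomorphic projective connection on $X\setminus(F\cup\overline{W_0})$, which is flat on every $\Omega_P\setminus F$.*

*Proof.* The expression $\mathcal W=-\bar\partial\Gamma^\circ$ is a smooth tensor on $X$ which vanishes on $Z$. Holomorphy means that
$$\bar\partial S^\circ=\mathcal W,\tag{4.1}$$
and this holds on $\mathcal R$. By (1.1) and (1.2), on $\mathcal R$ we have
$$|S|\le C|b|/v,\qquad|\nabla S|\le C(|b|+|c|)(1+v^{-2}).$$
Let $Z^*\subset Z$ be the compact set of those points of $Z$ which are limits of sequences in $\mathcal R$ along which $v\to0$. The estimates show that $S$ is $C^1$ on $X\setminus(F\cup Z^*)$, and that $S$ and $\nabla S$ vanish on $Z\setminus Z^*$. So (4.1) holds off $F\cup\overline{W_0}\cup Z^*$.

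Let $p\in Z^*$. Choose $p_i\to p$ on shells $P_i$ with $v(P_i)\to0$; then $b,c\to0$ on $P_i$. By Lemma 3.1(iv) and Ramsey's theorem, we may assume that $\overline{T_{P_{i+1}}}\subset T_{P_i}$. Then $p\in T_{P_i}$ for all $i$.

For large $i$ the set $T_{P_i}$ misses $W_0$, by Lemma 3.1(ii) and the volume bound. It also misses a fixed thin tube around $F$, because $P_i$ misses that tube and $\operatorname{vol}T_{P_i}\to0$. Hence $Z^*$ is disjoint from $F\cup\overline{W_0}$.

By compactness, for each small $\varepsilon>0$ the set $Z^*$ lies in a union $T_\varepsilon$ of at most $h^{1,1}$ disjoint small sides with $v,|b|\le\varepsilon$ on their boundaries. Lemma 3.1 gives
$$\operatorname{vol}T_\varepsilon\le C\varepsilon,\qquad\int_{\partial T_\varepsilon}|S|\le C\varepsilon.\tag{4.2}$$
In particular $Z^*$ is a null set.

Choose a cut-off function $\chi$ which equals $1$ near $Z^*$, vanishes near $F\cup\overline{W_0}$, and vanishes on some nonempty open set $O$. Put $\sigma_\varepsilon=\chi S^\circ1_{X\setminus T_\varepsilon}$. By (4.2), $\bar\partial\sigma_\varepsilon$ converges in the mass norm to $\chi\mathcal W+\bar\partial\chi\otimes S^\circ$.

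For sections vanishing on $O$ we have $\|\sigma\|_{L^1}\le C\|\bar\partial\sigma\|_{\rm mass}$. Indeed, the Green operator gives this bound for $\sigma$ minus its holomorphic projection, and the $L^1(O)$ norm controls the finite-dimensional space of holomorphic sections.

So $\sigma_\varepsilon$ converges in $L^1$, necessarily to $\chi S^\circ$, and (4.1) holds near $Z^*$ in the sense of distributions. Thus $S^\circ$ agrees there almost everywhere with a smooth tensor. The map $S^\circ\mapsto S$ is homogeneous of degree one on the cone over a $U(n)$-orbit, so $S$ is Lipschitz. Finally, the Weyl tensor vanishes near $P$, and hence on the connected set $\Omega_P\setminus F$. ◇

## 5. The inside of a shell

Adding a vertex $o$ at $s=-\infty$ makes the cone $C(P)$ a normal affine variety [vC]. So $\hat\Omega_P=\{s<0\}\cup\{o\}$ is a normal Stein space. The domain $\Omega_P$ is strictly pseudoconvex, so it has a Remmert reduction, which is a proper modification onto a normal Stein space with connected fibres [Gr]. By Hartogs' theorem, a normal Stein space of dimension at least two is determined by a collar of its boundary. Hence the reduction is a map
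$$\pi:\Omega_P\to\hat\Omega_P$$
which is the identity on the collar. Put $\Sigma=\pi^{-1}(o)$.

**Proposition 5.1.** *We have $F\cap\Omega_P\subset\Sigma$, and $\pi$ maps $\Omega_P\setminus\Sigma$ isomorphically onto $\{s<0\}$, preserving the projective connections. Near each point of $\Sigma\setminus F$ the coordinates (2.3) extend to a projective chart with values in $\mathbb B$, in which $\Sigma$ is the core. If $k>0$, then $\Sigma$ is a point.*

*In particular, $g_P$ extends to a compatible metric of constant holomorphic curvature on $\Omega_P\setminus F$, of volume at most $C_0/2n$.*

*Proof.* By analytic continuation from the collar, $\pi$ preserves the projective connections wherever it is locally biholomorphic outside $F\cup\Sigma$. In projective charts around any point of $\Omega_P\setminus(F\cup\Sigma)$ and its image, $\pi$ therefore agrees with a projective transformation on an open set, and so everywhere. Hence every fibre other than $\Sigma$ is a point or a component $G$ of $F$.

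Such a component is negative by Lemma 3.1. So $\pi_1(G)$ is infinite, and so is the fundamental group of its punctured tubes. Therefore $G$ cannot be the whole fibre over a point with finite local fundamental group. This proves the first assertion.

Let $\mathcal U$ be a small projective chart at a point of $\Sigma\setminus F$. On the connected set $\mathcal U\setminus\Sigma$, a branch of $z\circ\pi$ is the restriction of a single projective transformation. This transformation is open and maps $\mathcal U$ into $\overline{\mathbb B}$, hence into $\mathbb B$. Since $s\circ\pi\to-\infty$ exactly at $\Sigma$, the set $\Sigma\cap\mathcal U$ is the preimage of the core.

If $k>0$, then $\Sigma\setminus F$ is discrete, so $\Sigma$ is a point or a component of $F$. The latter is excluded because $\pi_1(P)$ is finite. The volume bound follows from (2.5) and Lemma 3.1(iii). ◇

**Corollary 5.2.** *Suppose that $F$ has a positive component $N$, and let $L$ be the dual of its normal bundle.*

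*If $k>0$ on $N$, then $X=\mathbb P(1,\dots,1,m)$ and $F=N$ is the divisor at infinity of $\mathbb C^n/\mu_m$.*

*If $k\le0$, then $X=\mathbb P(\mathcal O\oplus L)$ and $N$ is the section at infinity. In this case either $F$ is the union of $N$ and the zero section, or $F=N$ and $n\,c_1(L)=c_1(N)$ in real cohomology.*

*Proof.* Take a shell $P$ in a tube around $N$. By Proposition 5.1, $X\setminus\Sigma$ is the complement of the zero section in $\mathbb P(\mathcal O\oplus L)$, and $F\setminus N\subset\Sigma$. This settles the case $k>0$.

Let $k\le0$. The field $\Xi$ extends to a projective field on $\Omega_P\setminus F$ which vanishes on $\Sigma\setminus F$. If $\Sigma$ contains a component $G$ of $F$, then by Lemma 2.2(ii) this field has no zeros in a punctured tube around $G$. As $\Sigma$ is connected, $\Sigma=G$. Otherwise $k<0$, and $\Sigma$ is a totally geodesic hypersurface for $g_P$.

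In both cases $\Sigma$ is covered by charts $(u_0,u')$ in which $\Sigma=\{u_0=0\}$ and $\Xi$ is a constant multiple of $u_0\partial/\partial u_0$. The projection to $N$ depends only on $u'$ and is locally biholomorphic in $u'$. The fibre coordinate tends to zero with $u_0$. So our identification extends to a finite bimeromorphic map $X\to\mathbb P(\mathcal O\oplus L)$, which must be an isomorphism. In the totally geodesic case the Gauss and Ricci equations give $n\,c_1(L)=c_1(N)$. ◇

## 6. The model metric

In this section $F$ has no positive component. Let $U$ be the union of all the sets $\Omega_P$. It contains $W_1$ and misses $W_0$. By compactness and Lemma 3.1(ii), $U\ne X$.

**Proposition 6.1.** *There are a constant $\alpha$ and a Kähler metric $g'$ of class $C^{1,1}_{\rm loc}$ on $X\setminus F$ with the following properties: $g'=g$ on $X\setminus U$, $g'$ is compatible on $U\setminus F$, and $g'$ has constant holomorphic curvature $\alpha$ almost everywhere off $W_0$. If $W_0\neq\emptyset$, then $\alpha=0$.*

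*Proof.* Exhaust $U$ by sets $U_1\subset U_2\subset\cdots$ containing $F$, each a finite union of insides with disjoint closures. Define a metric $g_i$, a tensor $A_i$ and a function $a_i$ on $X\setminus F$ by
$$(g_i,A_i,a_i)=\begin{cases}(g_P,\ \nabla^{g_P}-\nabla,\ a|_P)&\text{on a component }\Omega_P\text{ of }U_i,\\(g,\ S,\ a)&\text{off }U_i.\end{cases}$$
By (2.4) they are continuous. The Kähler form of $g_i$ is closed, and almost everywhere
$$\nabla^{g_i}-\nabla=A_i-S\,1_{X\setminus U_i}.\tag{6.1}$$

*Convergence near $X\setminus U$.* We work on a compact neighbourhood of $X\setminus U$ which misses $F$. On $U_i$, compatibility gives
$$A_i=S^\circ+\Upsilon\otimes I+I\otimes\Upsilon,\qquad(n+1)\Upsilon=\partial\log(\det g_i/\det g).$$
The derivative $\bar\partial A_i$ is the difference of the two curvature tensors, so it is $O(1+|g_i|)$. Both curvature tensors have zero $(2,0)$-part. Taking a trace of this condition gives $(n-1)\nabla^{1,0}\Upsilon=\operatorname{div}S^\circ+O(|A_i|^2)$. Since $S$ is Lipschitz, we obtain
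$$|\nabla g_i|+|\nabla g_i^{-1}|+|\nabla A_i|\le C(1+y^2),\qquad y=|g_i|+|g_i^{-1}|+|A_i|.$$
Also $y\le C$ on $\partial U_i$, and the constants do not depend on $i$.

Integrating along shortest geodesics from $\partial U_i$, we see that $g_i^{\pm1},A_i,a_i$ are uniformly bounded and uniformly locally Lipschitz on a fixed neighbourhood $\mathcal N$ of $X\setminus U$. We pass to a subsequence which converges on $\mathcal N$ to $(g',A,a')$. As $S=0$ almost everywhere off $U$, (6.1) gives $\nabla^{g'}=\nabla+A$. So $g'$ is a $C^{1,1}$ Kähler metric on $\mathcal N$.

*Convergence on $U\setminus F$.* Take a connected projective chart which is relatively compact in $U\setminus F$. Suppose that it contains a point at which $(g_i,A_i,a_i)$ converge, with a positive definite limit metric, and centre the chart there. For large $i$, the metric $g_i$ is given on the whole chart by (2.2), and the polynomials $w_i$ converge to some $w\ge0$.

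By the volume bound of Proposition 5.1 and Fatou's lemma, $w^{-n-1}$ is integrable. At a zero $z_0$ we would have $w=O(|z-z_0|^2)$, which contradicts this. So $w>0$, and $g_i$ converges smoothly on the chart. Every component of $U\setminus F$ meets $\mathcal N$. Hence $g'$ extends to $U\setminus F$ as a compatible metric of locally constant holomorphic curvature $a'$.

*Curvature.* A Lipschitz tensor has zero derivative almost everywhere on its zero set. Applied to $A$, this shows that $g'$ and $g$ have the same curvature almost everywhere on $X\setminus U\subset Z\cup W_0$. Applied to $R-a\Pi$, it gives $\nabla R=da\otimes\Pi$ almost everywhere on $Z$, and the Bianchi identity then gives $da=0$ there. Since $a'=a$ off $U$, we get $da'=0$ almost everywhere. So the locally Lipschitz function $a'$ is a constant $\alpha$, and it vanishes on $W_0$. ◇

If $W_0=\emptyset$, then $g'$ is Kähler–Einstein, and so it is smooth by elliptic regularity. If $W_0\ne\emptyset$, then $F=\emptyset$ by Lemma 2.2(i), and we need one more step.

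**Proposition 6.2.** *If $W_0\ne\emptyset$, then $X$ has a smooth Kähler metric which is flat outside a compact subset of $W_0$ and has a parallel complex line field extending $\mathcal D|_{W_0}$. The orthogonal leaves are flat.*

*Proof.* We use the metric $g'$ and a Bochner argument of Siu's type [Si]. Put $\chi=|c|1_{W_0}$, a Lipschitz function, and let $p$ be the orthogonal projection onto $\mathcal D$ over $W_0$. The equation
$$-\nabla^*\nabla H=\chi\,(H-p)$$
is coercive. So it has a solution $H$, a field of Hermitian endomorphisms of class $W^{2,r}$ for all $r<\infty$. Let $d$ denote the covariant exterior derivative. The equation says that the $(1,1)$-form
$$\beta=dd^cH-\chi\,\omega_{\mathcal D}\otimes(H-p)$$
is primitive.

The curvature $\mathcal F$ of the endomorphism bundle is Lipschitz, vanishes off $W_0$, and is a multiple of $\omega_{\mathcal D}$ on $W_0$. For every endomorphism-valued $1$-form $\sigma$ of class $W^{1,2}$,
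$$\int\langle d\sigma\wedge d\sigma\rangle\wedge\omega^{n-2}=\int\langle\sigma\wedge\mathcal F\wedge\sigma\rangle\wedge\omega^{n-2}.$$
The right side is unchanged when $\sigma$ is composed with $J$. For $\sigma=dH$ the left side vanishes, because $d\sigma=\mathcal FH$ and $\omega_{\mathcal D}^2=0$. So it also vanishes for $\sigma=d^cH$. Since $\chi\omega_{\mathcal D}$ is closed and $p$ is parallel, integration by parts gives
$$\int\langle\beta\wedge\beta\rangle\wedge\omega^{n-2}=2\int\langle dH\wedge d^cH\rangle\wedge\chi\omega_{\mathcal D}\wedge\omega^{n-2}.$$
The left side is a negative multiple of $\int|\beta|^2$, and the right side is a positive multiple of $\int\chi|\nabla_{\mathcal E}H|^2$. Hence $\beta=0$, and $H$ is parallel along $\mathcal E$ on $W_0$.

Put $\psi=\nabla^{1,0}H$. Then $\bar\partial\psi$ is Lipschitz and vanishes off $W_0$, so $\psi\in W^{2,r}\subset C^1$. Consider the tensors $\psi\wedge\psi$ and $\nabla^{1,0}\psi\wedge\psi$, with tensor product in the endomorphism factors. They vanish on $W_0$, and their $\bar\partial$-derivatives vanish almost everywhere off $W_0$. So they are holomorphic, and hence zero.

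Thus $\ker\psi$ is a parallel hyperplane field where $\psi\ne0$, and $p$ extends as a parallel projection to $O=W_0\cup\{\psi\ne0\}$. The $1$-form $\langle\nabla H,H-p\rangle$ on $O$, extended by zero, is Lipschitz on $X$. Its divergence on $O$ is $|\nabla H|^2+\chi|H-p|^2$. Integration shows that $H$ is parallel and equals $p$ on $W_0$.

So $\mathcal D$ extends to a parallel line field on $X$, and locally $g'=e^{\phi(z_1)}|dz_1|^2+|dz'|^2$. It remains to make the metric smooth. Choose a smooth function $\chi_1$ with compact support in $W_0$, which is a function of $c$ there and has the same integral as $c1_{W_0}$. The closed form $(c1_{W_0}-\chi_1)\omega_{\mathcal D}$ has square zero and degree zero. By the index theorem it equals $\frac12dd^cu$ for some function $u$.

Then $\int du\wedge d^cu\wedge\omega_{\mathcal D}\wedge\omega^{n-2}=0$, so $u$ is constant along $\mathcal E$. The local product metric $e^ug'_{\mathcal D}+g'_{\mathcal E}$ has the smooth Ricci form $\chi_1\omega_{\mathcal D}$. It is therefore smooth and has the required properties. ◇

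## 7. The classification

A *model* is a triple $(X,F,Q)$ of one of the four types below. Here $X$ is a compact connected complex orbifold with singular points as in Section 1, $F$ is a smooth and possibly empty divisor in its regular part, and $Q\subset X\setminus F$ is a finite set containing the singular points.

**I.** $F=\emptyset$, and $X$ has a Kähler metric which is flat near $Q$. Either this metric is flat everywhere, or it has a parallel complex line field $\mathcal D_0$ whose orthogonal leaves have constant holomorphic curvature.

**II.** $X=\mathbb{CP}^n$ and $F=\emptyset$; or $X=\mathbb P(1,\dots,1,m)$ with $m\ge2$, and $F$ is the divisor at infinity of $\mathbb C^n/\mu_m$.

**III.** $X=\mathbb P(\mathcal O\oplus L)$, where $L$ is a holomorphic line bundle over a compact flat or complex hyperbolic Kähler manifold $N$, and $c_1(L)$ is a negative multiple of the Kähler class. The divisor $F$ consists of the zero section and the section at infinity. The zero section is omitted if $n\,c_1(L)=c_1(N)$ in real cohomology.

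**IV.** $X\setminus F$ has a Kähler metric of constant negative holomorphic curvature. Each component of $F$ has a neighbourhood biholomorphic to a disc bundle in a negative line bundle, on which this metric is a Calabi metric with $k<0$ (a cone singularity) or $k=0$ (a cusp).

We write $\mathrm{Bl}_QX$ for the manifold obtained by replacing $\mathbb C^n/\mu_m$, $m\ge1$, by $\mathcal O(-m)$ at each point of $Q$. The exceptional divisors and the components of $F$ are its *marked divisors*.

**Theorem 7.1.** *A compact connected complex manifold $M$ of dimension $n\ge3$ carries a pointwise QCH Kähler metric if and only if it is biholomorphic to $\mathrm{Bl}_QX$ for some model $(X,F,Q)$.*

*Proof.* Let $g$ be such a metric. In case (i) of Lemma 1.2, $M$ is of type I with $Q=\emptyset$. Otherwise Lemma 2.1 gives $M=\mathrm{Bl}_QX$, with $Q$ in the interior of $Z$.

If $F$ has a positive component, then Corollary 5.2 gives type II or III, after we discard any component of $F$ which the model does not require. If it has none and $W_0\ne\emptyset$, then Proposition 6.2 gives type I.

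In the remaining case $g'$ is smooth and has constant holomorphic curvature $\alpha$. For $\alpha<0$, Lemma 2.2(i) gives type IV. For $\alpha\ge0$ the same lemma gives $F=\emptyset$, so $\alpha=0$ is type I. For $\alpha>0$ we have $X=\mathbb{CP}^n/\Gamma$ with $\Gamma$ finite. A nontrivial element of $\Gamma$ has a fixed point and acts there as a scalar, so it fixes a hyperplane pointwise. Since the singular points are isolated, $\Gamma$ is trivial.

Conversely, let a model be given. We start from the given metric in types I and IV, from the Fubini–Study metric on $\mathbb{CP}^n$, and from the flat metric on $\mathbb C^n/\mu_m$. In type III we start from a Calabi metric of constant negative holomorphic curvature on $\{s<s_*\}\subset L$. By translating $s$ we can make $s_*$ arbitrarily large. If $n\,c_1(L)=c_1(N)$, then $e^{-ks}=|\zeta|^2$, and this metric is smooth across the zero section.

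Near each point of $Q$ the metric is a Calabi metric on a punctured disc bundle in $\mathcal O(-m)$. Closing up along all marked divisors, in disjoint thin tubes, gives a pointwise QCH metric on $\mathrm{Bl}_QX$. ◇

**Theorem 7.2.** *A compact connected complex manifold $M$ of dimension $n\ge3$ carries a QCH Kähler metric if and only if $M\cong\mathrm{Bl}_QX$ for a model with the following property: $TM$ has a smooth complex line subbundle which is transverse to all marked divisors and which, in type I, equals $\mathcal D_0$ at the non-flat points.*

*Except for non-flat models of type I, this property holds if and only if some class $\delta\in H^2(M,\mathbb Z)$ restricts on each marked divisor to the first Chern class of its normal bundle and satisfies*
$$\sum_{j=0}^n c_j(M)\,(-\delta)^{n-j}=0.\tag{7.1}$$

*Proof.* Let $g$ be a QCH metric, and take the model found in Theorem 7.1. Its marked divisors lie in $W$ and are orthogonal to $\mathcal D$. In type I, we have $\mathcal D=\mathcal D_0$ at the non-flat points. So $\mathcal D$ has the stated property.

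Conversely, near a marked divisor such a subbundle is the graph of a linear map from the fibre direction to the horizontal space. By cutting off this map we make the subbundle tangent to the fibres in a thin tube. If we close up inside these tubes, the metric is QCH with respect to the new subbundle.

Let $\Lambda$ be a line bundle with class $\delta$. An embedding $\Lambda\to TM$ is a nowhere vanishing section of $\Lambda^*\otimes TM$. It can be chosen transverse to the marked divisors, near them, exactly when $\delta$ restricts as stated. The complement of these divisors is connected and has real dimension $2n$. So the only obstruction to extending the section is the Euler number (7.1). ◇

**Corollary 7.3.** *Let $M$ be the blow-up of $\mathbb{CP}^n$, $n\geq3$, at $r\ge0$ distinct points. Then $M$ always carries a pointwise QCH metric. It carries a QCH metric if and only if $r=1+t+\dots+t^n$ for some $t\in\mathbb Z$.*

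*Proof.* The first claim is type II of Theorem 7.1. Let $H$ be the hyperplane class and $E_i$ the exceptional divisors. The classes which restrict correctly to all the $E_i$ are $\delta=(1-t)H+\sum E_i$. A section of $T\mathbb{CP}^n(t-1)$ which is radial near the $r$ points lifts to a section of $\Lambda^*\otimes TM$ without zeros near the $E_i$. So the left side of (7.1) is
$$c_n\big(T\mathbb{CP}^n(t-1)\big)-r=1+t+\dots+t^n-r.$$

It remains to show that each $E_i$ is exceptional for every model of $M$. Suppose that it is not. If $E_i$ met a marked divisor $G$ with negative normal bundle, then a curve in $E_i\cap G$ would have positive intersection with $G$ when computed in $E_i$, and negative intersection when computed in $G$. So $E_i\cong\mathbb{CP}^{n-1}$ lies in $X$, away from $Q$ and from the negative components of $F$.

This is impossible in type IV by negative curvature, and in type II because $b_2(X)=1$. In types I and III, the projection of $E_i$ to the space form factor would be constant unless that factor is $\mathbb{CP}^{n-1}$. In that last case $M=\mathbb{CP}^1\times\mathbb{CP}^{n-1}$, which has no divisor with negative normal bundle. ◇

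*Remark.* For $t=1$ we get a compact, simply connected QCH manifold with $\kappa\not\equiv0$ and $b_2=n+2$. It is not a $\mathbb{CP}^1$-bundle over $\mathbb{CP}^{n-1}$.

More generally, let $X$ be projective, of constant holomorphic curvature, with $F=\emptyset$, and let $H$ be ample. For $\delta=\sum E_i-jH$ with $j$ large, the left side of (7.1) is positive, and each further blown-up point lowers it by one. Hence abelian varieties, their Kummer manifolds and compact ball quotients all become QCH after blowing up suitably many points.

Finally, we extend the isometric classification of [J-1, Theorems 9.2 and 9.3].

**Theorem 7.4.** *Let $(M,g,J)$ be compact, connected and pointwise QCH, with $n\ge3$. Suppose that $g$ is real analytic, or that $g$ is QCH and $Z$ has empty interior. Then $g$ is one of the following:*

- *a metric of constant holomorphic curvature;*
- *a local product of a real surface and a complex space form;*
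- *a Calabi metric on a bundle $\mathbb P(\mathcal O\oplus L)$ over a compact complex space form;*
- *a $U(n)$-invariant metric on $\mathbb{CP}^n$.*

*Proof.* We may assume that $W$ is dense. In the QCH case, (1.1) and (1.2) then hold on all of $M$ by continuity. If there are no shells, then $\mathcal D$ is parallel on $W$, and $g$ is a local product by continuity or by analyticity.

Otherwise take the Killing potential $x$ near a shell. It extends to the universal cover, by integrating $dx=2xV^\flat$ in the QCH case and by Nomizu's extension theorem [No] in the analytic case. The relation $dx=2xV^\flat$, equation (1.4) and the relation $|\nabla x|^2=kx-ax^2$ persist on a dense open set.

If $k\ne0$, then $x=k/(a+4v^2)$ descends to $M$. If $k=0$, then $|\nabla x|\le C|x|$, so $x$ has no zeros and $V^\flat$ is a smooth closed form on $M$. The identity $2V^\flat\wedge\omega=d\omega_{\mathcal E}$ holds for currents, since $\omega_{\mathcal E}$ is bounded and is smooth off the zeros of a Killing field. By the hard Lefschetz theorem $V^\flat$ is exact (compare [N-O]), so again $x$ descends.

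Thus $x$ is a special Kähler–Ricci potential on $M$. By [D-M-1], a compact Kähler manifold with such a potential is either a $\mathbb{CP}^1$-bundle with a metric given by Calabi's construction or $\mathbb{CP}^n$ with a $U(n)$-invariant metric. In the first case the base has constant holomorphic curvature $k$. ◇
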